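\documentclass[onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}

\begin{document}

\title{Ringdown of massive hairy black holes: bounds without naturalness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massless scalar coupled to the Gauss-Bonnet invariant gives black holes hair and changes their ringdown. The change is known to be small for massive black holes if the theory has a single new length scale. We remove this assumption for the scalar self-interactions, allowing any stable kinetic function $K(X)$ and never expanding it. We show that the existence of one regular static black hole, of radius $r_0$, bounds $K_X$ from below over a finite range of scalar gradients. For a black hole of mass $M\geq5r_0$ and any subextremal spin, we then prove that, at leading order in backreaction, the waveform correction generated during a finite stretch of ringdown is at most of relative order $(r_0/M)^4$. Contamination by a scalar wave of energy $E_0$ is at most of order $(r_0/M)^2(E_0/M)^{1/2}$. The constants depend on the theory only through the range of the scalar's propagation speed. For the geometry of static black holes we obtain the fourth power without any expansion, and show that cubic interactions of the screening type lower it to the second. A hierarchy of scales in $K(X)$ therefore does not undo the suppression of scalar hair in the ringdowns targeted by LISA.
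\end{abstract}

\maketitle

\section{Introduction}

The gravitational waves emitted as a merger remnant settles down test one of the sharpest predictions of general relativity (GR): that the remnant is a Kerr black hole, whose quasinormal modes (QNMs) are fixed by its mass and spin \cite{Carter,Dreyer}. LISA will observe such ringdowns for massive black holes with very high signal-to-noise ratio \cite{BCW}, so it is important to know how large a deviation from GR they could contain.

For a shift-symmetric scalar $\phi$, the no-hair theorem of Ref.~\cite{HuiNicolis} is evaded by a coupling $\alpha\phi\mathcal G$ to the Gauss-Bonnet invariant \cite{SZ1,SZ2}. The charge per unit mass is then $q\sim\alpha/M^2$ \cite{Saravani}. D'Addario \emph{et al.}~\cite{DAddario} expanded the perturbation equations of shift-symmetric Horndeski gravity in $q$, and concluded from the size of the source terms that LISA ringdowns are very unlikely to reveal the hair. Ref.~\cite{Yulo} carried the expansion to order $q^2$, capturing both the frequency shifts and the contamination of the signal by scalar modes \cite{Lestingi}. For a canonical scalar, the shifts have been computed for rotating black holes \cite{ChungYunes} and, for static ones, in a general effective field theory \cite{Hirano}.

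These calculations treat scalar self-interactions as small. Refs.~\cite{DAddario,Yulo} justify this by naturalness, meaning that all couplings share one length scale, and the latter explicitly leaves out theories with disparate scales. Such theories can be technically natural, and behave quite differently. A dominant cubic Galileon term screens the scalar and relaxes the observational limits on $\alpha$; its effect on ringdown has been estimated by power counting \cite{Noller,TwoScale}. Screening by a nonlinear kinetic function $K(X)$ has been studied in the test-field approximation \cite{Lara}. In these cases $q$ no longer measures the deviation from GR. Indeed, for general $K$ one expects a deviation of order $\alpha^2/(M^4K_X)$, with $K_X$ evaluated on the hair. Black holes of different masses have different scalar gradients, so it would seem that $K_X$ could be large for stellar black holes and tiny for supermassive ones.

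We show that this cannot happen. The scalar gradient of a static black hole vanishes on the horizon, so a light black hole passes through all the gradients of its heavier counterparts in a thin layer just outside it. If $K_X$ were too small for any of them, that layer could not be regular. Horizon regularity is well known to impose a minimum size \cite{Kanti,SZ2}, and the lightest observed black holes have been used to constrain $\alpha$ in this way \cite{Fernandes}. That condition, however, is blind to the nonlinear terms in $K$ \cite{Thaalba}. We extend it to an exact inequality that holds away from the horizon, Eq.~\eqref{eq:exact}.

We then turn this inequality into a bound on the ringdown waveform of rotating black holes, Eq.~\eqref{eq:main}, which is our main result. It gives the mass scalings of Refs.~\cite{DAddario,Yulo} as inequalities that hold uniformly in $K$, however nonlinear the hair is, and it needs no observational limit on $\alpha$. Finally, we determine how the scaling of the static geometry changes when cubic interactions are also unrestricted in size.

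We use geometric units, with Newton's constant and the speed of light equal to one.

\section{Theoretical background}

We consider the action
\begin{equation}
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\big[R+K(X)+\alpha\phi\mathcal G\big],\qquad X=-\tfrac12\nabla_\mu\phi\nabla^\mu\phi ,
\label{eq:action}
\end{equation}
where $K$ is smooth, $K(0)=0$, and $\alpha>0$ without loss of generality. The choice $K=X$ is the theory to which the whole Horndeski class reduces, at leading order, when there is a single scale \cite{DAddario,Yulo}. The field equations are
\begin{align}
G^{\mu\nu}&=T^{\mu\nu}\equiv\tfrac12K_X\nabla^\mu\phi\nabla^\nu\phi+\tfrac12Kg^{\mu\nu}+\alpha\nabla_\sigma\big(\mathcal P^{\mu\sigma\nu\rho}\nabla_\rho\phi\big),\label{eq:einstein}\\
\nabla_\mu(K_X\nabla^\mu\phi)&=-\alpha\mathcal G,\label{eq:scalar}
\end{align}
where $K_X=dK/dX$ and $\mathcal P$ is a numerical multiple of the double dual of the Riemann tensor.

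The hair has a spacelike gradient, of magnitude $u=\sqrt{-2X}$. We define
\begin{equation}
W(u)=-K(-u^2/2),\qquad J(u)=\frac{dW}{du}=uK_X,\qquad c^2=\frac{d\ln J}{d\ln u}=1+\frac{2XK_{XX}}{K_X}.
\end{equation}
Here $J$ is the magnitude of the scalar flux, and $c$ is the speed of scalar waves along the gradient in a fixed metric. We assume that $K$ is \emph{stable}, meaning that $K_X>0$ and $c^2>0$ on an interval $0\le u<u_{\max}\leq\infty$ containing the gradients that occur. Then $J$ is increasing and
\begin{equation}
0\le W\le uJ. \label{eq:convex}
\end{equation}
Nothing is assumed about the scales in $K$. Even if $c$ stays close to one, $K_X$ may rise and fall by arbitrarily large factors.

Our one further assumption is that the theory admits a static, spherically symmetric black hole with horizon areal radius $r_0$, whose metric and static scalar are smooth on and outside a nondegenerate horizon. We call it the light black hole.

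\section{Static black holes}\label{sec:static}

Take $ds^2=-N^2dt^2+b^2d\varrho^2+r^2d\Omega_2^2$, with all fields depending on $\varrho$. A prime denotes $d/d\varrho$, and we write $y=r'$ and $u=-\phi'$, extending $W$ as an even function. Up to a total derivative and a constant factor, the action \eqref{eq:action} reduces to
\begin{equation}
L=2Nb+\frac{2Ny^2+4ryN'}{b}-8\alpha uN'\,\frac{b^2-y^2}{b^3}-Nbr^2W(u/b).
\label{eq:reduced}
\end{equation}
We vary $\phi$, $b$, $r$ and $N$, and then set $b=1$, so that $\varrho$ is proper distance from the horizon. This gives
\begin{align}
Nr^2J&=8\alpha\big[\kappa-N'(1-y^2)\big],\label{eq:S}\\
4ryN'&=2N(1-y^2)+8\alpha uN'(1-3y^2)+Nr^2(uJ-W),\label{eq:C}\\
0&=rN''+V'+\tfrac12NrW,& V&\equiv y(N+4\alpha uN'),\label{eq:R}\\
P'&=2(1+y^2)-r^2W,& P&\equiv4ry-8\alpha u(1-y^2).\label{eq:N}
\end{align}
On a smooth horizon $N=\kappa\varrho$, $y=y_1\varrho$ and $u=u_1\varrho$, up to $\mathcal O(\varrho^3)$, with $\kappa>0$. This fixes the integration constant in Eq.~\eqref{eq:S}. Dividing Eq.~\eqref{eq:R} by $r$ and integrating by parts,
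\begin{equation}
\kappa-N'=\frac Vr+\int_0^\varrho\Big(\frac{yV}{r^2}+\frac{NW}{2}\Big)d\varrho .
\label{eq:int}
\end{equation}
At a horizon of radius $r_h$, the leading terms of Eqs.~\eqref{eq:S}, \eqref{eq:C} and \eqref{eq:int} give
\begin{equation}
2r_hy_1=1+4\alpha u_1,\qquad r_h^4K_X(0)\,u_1=6\alpha(1+4\alpha u_1)^2 .
\label{eq:horizon}
\end{equation}
Hence $u_1$ and $y_1$ are positive. Reality of $u_1$ requires $r_h^4K_X(0)\geq96\alpha^2$, which is the condition of Ref.~\cite{SZ2} in our normalization.

We now move off the horizon. Consider any interval starting there on which $u$, $N'$ and $y$ are positive and $y^2<1/3$. Define
\begin{equation}
\ell=N/N',\qquad z=(\ell+4\alpha u)/r .
\end{equation}
By Eq.~\eqref{eq:convex}, the last term of Eq.~\eqref{eq:C} and the integral in Eq.~\eqref{eq:int} are nonnegative. Dropping the first, and inserting $\kappa-N'\geq V/r=N'yz$ in Eq.~\eqref{eq:S}, we find
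\begin{equation}
\frac yz\geq\frac{1-3y^2}{2},\qquad \ell r^2J\geq8\alpha\,y(y+z).
\label{eq:two}
\end{equation}
In particular $1+y/z\geq\frac32(1-y^2)$. We can eliminate $\ell$ using either $\ell\leq rz$ or $16\alpha u\ell\leq r^2z^2$. The two choices give
\begin{align}
r^3J&\geq12\alpha\,y(1-y^2),\label{eq:flux}\\
r^4K_X&\geq96\alpha^2(1-y^2)(1-3y^2).\label{eq:exact}
\end{align}
Since $y^2=g^{rr}$, Eq.~\eqref{eq:exact} continues the horizon condition into the exterior, with $K_X$ evaluated at the local gradient.

It remains to find which gradients the light black hole reaches. Let $(0,\varrho_1)$ be the largest interval on which
\begin{equation}
u>0,\qquad N'>0,\qquad 0<y<\tfrac12,\qquad r<1.1\,r_0,\qquad J<\alpha/r_0^3 .
\label{eq:boot}
\end{equation}
On it $r^3J<1.331\alpha$, so Eq.~\eqref{eq:flux} gives $y<0.113$, and Eq.~\eqref{eq:two} gives $\ell/r\leq z<0.236$. From Eqs.~\eqref{eq:int} and \eqref{eq:S},
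\begin{equation}
1\leq\frac{\kappa}{N'}=1-y^2+\frac{\ell r^2J}{8\alpha}<1.04 .
\end{equation}
Thus $N\geq\kappa\varrho/1.04$, and so $\varrho\leq1.04\,\ell<r/4$. It follows that $r-r_0<0.113\,r/4$, which implies $r<1.03\,r_0$. In particular $\varrho_1$ is finite. At $\varrho_1$ we still have $N'>0$ and $z>0$, hence $y>0$ by Eq.~\eqref{eq:two} and $u>0$ by Eq.~\eqref{eq:flux}. Only the last condition in Eq.~\eqref{eq:boot} can fail there.

The flux therefore takes every value between $0$ and $\alpha/r_0^3$, at points where $y\leq0.113$ and $r\leq1.03\,r_0$. Since $J(u)$ is increasing, Eq.~\eqref{eq:exact} becomes a statement about the function $K$ itself:
\begin{equation}
K_X\geq K_*\equiv\frac{80\alpha^2}{r_0^4}\qquad\text{whenever}\qquad J(u)\leq J_*\equiv\frac{\alpha}{r_0^3}.
\label{eq:Kbound}
\end{equation}
This is all that we will need from the light black hole.

A first consequence is a nonperturbative bound for heavy static black holes. Take a regular solution with $4\alpha u_1\leq1$, which selects the root of Eq.~\eqref{eq:horizon} that is connected to GR. Set $r_h=1$ and $\kappa=1/2$, fix a range $0\le\varrho\leq\Lambda$, and let $\delta=r_0^4$. With $Q=rN'+V$, Eq.~\eqref{eq:R} reads $Q'=yN'-NrW/2$. For small $\alpha u$, both $y$ and $N'$ are smooth functions of $(r,N,P,Q)$ and $\alpha u$. These four variables thus obey a nonsingular first order system with initial data $(1,0,0,1/2)$. The scalar enters only through the forcing terms $\alpha u$ and $W$, without which the solution is Schwarzschild.

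Suppose that $0<J<25\alpha\varrho$ on some interval $(0,\varrho_2)$ with $\varrho_2\le\Lambda$. Equation~\eqref{eq:horizon} ensures this for small $\varrho_2$. If $25\Lambda r_0^3\leq1$, Eq.~\eqref{eq:Kbound} gives $\alpha u\leq\delta\varrho$ and $W\leq25\delta\varrho^2$. For small $\delta$, Gr\"onwall's inequality then shows that $r$, $N$ and $y$ differ from their Schwarzschild values by $\mathcal O(\delta\varrho)$, and $N'$ by $\mathcal O(\delta)$. By Eqs.~\eqref{eq:S} and \eqref{eq:int}, $J/(\alpha\varrho)$ is within $\mathcal O(\delta)$ of its value on Schwarzschild, which is positive and at most $6$. The interval therefore extends to $\Lambda$.

Restoring units, for $r_h/r_0$ large enough the exact functions $r$, $y$ and $N/\kappa$ agree with those of Schwarzschild on $\varrho\leq\Lambda r_h$ up to a relative error
\begin{equation}
\mathcal O\big(r_0^4/r_h^4\big).\label{eq:staticbound}
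\end{equation}
The constant, and the threshold on $r_h/r_0$, depend only on $\Lambda$.

\section{Perturbative framework}

For rotating black holes we expand in the backreaction of the scalar, while keeping its self-interactions exactly. We multiply $K+\alpha\phi\mathcal G$ by a bookkeeping parameter $\lambda$, to be set to one at the end, and use $\varepsilon$ for dynamical perturbations:
\begin{equation}
g_{\mu\nu}=\bar g_{\mu\nu}+\varepsilon h_{\mu\nu}+\lambda k_{\mu\nu}+\varepsilon\lambda H_{\mu\nu}+\dots,\qquad \phi=\bar\phi+\varepsilon\psi+\dots
\end{equation}
For $K=X$, rescaling $\phi$ shows that $\lambda$ counts powers of $q^2$. The correction $H$ then contains the frequency shifts of order $q^2$ and, through the initial data of $\psi$, the contamination of order $q$ found in Refs.~\cite{DAddario,Yulo}.

The background is the Kerr metric with the same surface gravity $\kappa$ and horizon angular velocity $\Omega_H$ as the hairy black hole,
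\begin{equation}
\bar g=-N^2dt^2+\bar g_{\varphi\varphi}(d\varphi-\Omega\,dt)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=(r-r_+)(r-r_-)$. We take
\begin{equation}
|a|<M,\qquad M\geq5r_0,\qquad \zeta\equiv(r_0/M)^4 .
\end{equation}
Spatial integrals use $d\mu=\Sigma\sin\theta\,dr\,d\theta\,d\varphi$, and tensor norms refer to the orthonormal frame adapted to this form of the metric.

We call a field \emph{invariant} if it is stationary, axisymmetric and even under $(t,\varphi)\to(-t,-\varphi)$. As is appropriate for solutions connected to Kerr \cite{Xie}, we take $\bar\phi$ and $k$ to be invariant, smooth on and outside the horizon, and $\mathcal O(1/r)$ at infinity, with the corresponding falloff for derivatives. Our bounds apply to any solution with these properties, and assume nothing about its size. The hair $\bar\phi$ obeys the nonlinear equation \eqref{eq:scalar} on Kerr, $\psi$ obeys its linearization, and
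\begin{equation}
\delta G[h]=0,\qquad \delta G[k]=\bar T,\qquad \delta G[H]=\mathcal S\equiv\delta_hT+\delta_\psi T-\delta^2G[h,k].
\label{eq:hierarchy}
\end{equation}
Here $\delta G$ is the linearized Einstein tensor on Kerr, $\delta^2G$ is its mixed second variation, and $\bar T$ is $T^{\mu\nu}$ evaluated on $(\bar g,\bar\phi)$. From now on $u$, $J$, $K_X$ and $c$ are evaluated on $\bar\phi$, and $c_\pm$ are positive numbers such that $c_-\leq c\leq c_+$.

Individual QNM frequencies can move a long way under perturbations that barely affect the signal \cite{Nollert,Jaramillo}. Since $K$ may have structure on any scale, we bound the signal itself. We model a measurement by
\begin{equation}
O[H]=\int f^{\mu\nu}H_{\mu\nu}\,d\mu\,dt,\qquad\bar\nabla_\mu f^{\mu\nu}=0,
\end{equation}
where $f$ is smooth and has compact support in the exterior, within a window $0<t<t_f$. The divergence condition makes $O$ gauge invariant. An example is any multipole of the Weyl scalar $\psi_4$, smeared around an extraction radius and a time.

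\section{Perturbation equations}\label{sec:pert}

We bound $\bar\phi$, $k$, $\psi$ and $H$ in turn.

\emph{The hair.} Equation~\eqref{eq:Kbound} implies
\begin{equation}
uw\leq\frac{uJ}{2}+\frac{w^2}{2K_*}\qquad\text{for all }u\text{ and all }0\leq w\leq J_*/2 .
\label{eq:young}
\end{equation}
This is immediate if $J\geq2w$. Otherwise $J<J_*$, so $u\le J/K_*$ and $u(w-J/2)\leq J(w-J/2)/K_*\leq w^2/(2K_*)$.

As in Thomson's principle in electrostatics, we compare the true flux with an explicit one that has the same divergence. Let $I^\mu$ be the radial vector field with
\begin{equation}
\Sigma I^r=-\alpha\int_{r_+}^r\Sigma\,\bar{\mathcal G}\,dr,\qquad \bar{\mathcal G}=48M^2\,\mathrm{Re}\,(r-ia\cos\theta)^{-6}.
\end{equation}
We have $|\Sigma\bar{\mathcal G}|\leq48M^2/r^4$ and $r_+^{-3}-r^{-3}\leq3(r-r_+)/(rr_+^3)$. Together with $\Delta\geq(r-r_+)^2$ and $r_+\geq M\geq5r_0$, these give
\begin{equation}
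|I|=\frac{|\Sigma I^r|}{\sqrt{\Sigma\Delta}}\leq\frac{48\alpha}{Mr\sqrt\Sigma}\leq\frac{J_*}{2}.
\end{equation}
The field $K_X\bar\nabla^\mu\bar\phi-I^\mu$ is divergence free and has no flux through the horizon. Multiplying its divergence by $\bar\phi$ and integrating, we get $\int uJ\,d\mu=\int I^\mu\partial_\mu\bar\phi\,d\mu\leq\int u|I|\,d\mu$. Equation~\eqref{eq:young} with $w=|I|$ then yields
\begin{equation}
\frac{1}{16\pi}\int uJ\,d\mu\leq\frac{1}{16\pi K_*}\int|I|^2d\mu\leq\frac{36}{5}\,M\Big(\frac{r_0}{M}\Big)^4 .
\label{eq:energy}
\end{equation}
By Eq.~\eqref{eq:convex}, this also bounds the gradient energy of the hair, $\int W d\mu/16\pi$. The constant is the same for every spin and every stable $K$.

For the rest of this section we set $M=1$. The symbol $C$ denotes constants that may depend on $a$, $c_\pm$ and the measurement, but not otherwise on $K$, $\alpha$ or $r_0$. We have
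\begin{equation}
\int uJ\,d\mu\leq C\zeta,\qquad\int\frac{\alpha u}{r^2}\,d\mu\leq C\zeta,\qquad\int\frac{\alpha^2}{r^4K_X}\,d\mu\leq C\zeta .
\label{eq:three}
\end{equation}
The second bound follows from Eq.~\eqref{eq:young} with $w=\alpha/r^2$. For the third, $1/K_X\leq1/K_*$ where $J\leq J_*$, while $1/K_X=u/J\leq uJ/J_*^2$ elsewhere. Hence $\alpha^2/K_X\leq\zeta/80+r_0^6\,uJ$ everywhere.

\emph{The stationary metric.} The first two terms of $T^{\mu\nu}$ in Eq.~\eqref{eq:einstein} are bounded by $CuJ$, and $|\bar{\mathcal P}|\leq C/r^3$. Integrating the third term by parts and using Eq.~\eqref{eq:three}, we find
\begin{equation}
\Big|\int\bar T\cdot\gamma\,d\mu\Big|\leq C\zeta\,\sup\big(|\gamma|+|\bar\nabla\gamma|\big)
\label{eq:Tweak}
\end{equation}
for any regular invariant tensor $\gamma$, where a dot denotes full contraction.

To pass from $\bar T$ to $k$, we use the ellipticity of the stationary Einstein equations in harmonic gauge, which persists in the ergoregion \cite{AKW}. Put $t=-i\tau$ and $\varphi=\tilde\varphi+\Omega_Ht$, with $\tau$ of period $2\pi/\kappa$. Regular invariant fields are then smooth on $\mathbb R^2\times S^2$, with the horizon at the origin of $\mathbb R^2$. The Killing part of $\bar g$ becomes $N^2d\tau^2+\bar g_{\varphi\varphi}[d\tilde\varphi+i(\Omega-\Omega_H)d\tau]^2$, and deleting $i(\Omega-\Omega_H)d\tau$ leaves a smooth Riemannian metric. As $(\Omega-\Omega_H)/N^2$ is smooth, the two inverse metrics differ by a smooth combination of $\partial_\tau\partial_{\tilde\varphi}$ and $\partial_{\tilde\varphi}^2$. The corresponding Lie derivatives annihilate invariant fields, so on these $\bar\Box$ coincides with a smooth elliptic operator. At large $r$ it acts on Cartesian components as the Laplacian of $\mathbb R^3$, up to decaying corrections.

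Interior elliptic estimates and the weighted estimates of Refs.~\cite{McOwen,Bartnik} therefore apply to $\bar\Box$ on invariant one-forms, and to
\begin{equation}
(\mathcal L\gamma)_{\mu\nu}=-\tfrac12\bar\Box\gamma_{\mu\nu}-\bar R_{\mu}{}^{\rho}{}_{\nu}{}^{\sigma}\gamma_{\rho\sigma}
\end{equation}
on invariant symmetric tensors. They give the Fredholm alternative on weighted $W^{2,p}$ spaces of fields of size $r^\nu$, for noninteger $\nu$. The kernel is finite dimensional and does not change between consecutive integers. A source lies in the range precisely when it is orthogonal to the kernel at weight $-1-\nu$, and there is then a solution bounded by the source.

The kernel of $\bar\Box$ at weight $-3/2$ is trivial. Indeed, an invariant one-form $v$ has only $r$ and $\theta$ components, so Ricci flatness gives
\begin{equation}
-\int v\cdot\bar\Box v\,d\mu=\int\big[\tfrac12(dv)_{\mu\nu}(dv)^{\mu\nu}+(\bar\nabla\cdot v)^2\big]d\mu ,
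\end{equation}
with both terms nonnegative. A kernel element is thus the gradient of a harmonic function that tends to a constant at infinity, and it vanishes by the maximum principle.

It follows that we can solve for a gauge vector of weight $1/2$ that makes the trace-reversed perturbation $\hat k$ divergence free. In this gauge $\mathcal L\hat k=\bar T$. Let $\hat k_i$ be a basis for the kernel of $\mathcal L$ at weight $-1/2$. Their divergences lie in the kernel of $\bar\Box$, so they vanish. The $\hat k_i$ thus describe regular invariant vacuum perturbations. By Carter's theorem \cite{Carter}, any such perturbation is a variation of $M$ and $a$ plus gauge. As $\kappa$ and $\Omega_H$ are fixed, the $\hat k_i$ are pure gauge.

Choose smooth, compactly supported invariant tensors $e_j$ with $\int\hat k_i\cdot e_j\,d\mu=\delta_{ij}$, and use this residual freedom to impose $\int\hat k\cdot e_j\,d\mu=0$. Let $Y$ be any bounded invariant tensor supported in a fixed radial shell $\mathcal D$ of the exterior. Then $Y-\sum_ie_i\int Y\cdot\hat k_i\,d\mu$ is orthogonal to the kernel, so it equals $\mathcal L\gamma$ for some $\gamma$ of weight $-3/4$. Taking $p>4$, Sobolev embedding gives $\sup(|\gamma|+|\bar\nabla\gamma|)\leq C\sup|Y|$. Hence
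\begin{equation}
\Big|\int\hat k\cdot Y\,d\mu\Big|=\Big|\int\hat k\cdot\mathcal L\gamma\,d\mu\Big|=\Big|\int\bar T\cdot\gamma\,d\mu\Big|\leq C\zeta\sup|Y|
\end{equation}
by Eq.~\eqref{eq:Tweak}. Since $Y$ is arbitrary,
\begin{equation}
\int_{\mathcal D}|k|\,d\mu\leq C\zeta .\label{eq:k}
\end{equation}

\emph{The scalar perturbation.} Let $n_\mu=\partial_\mu\bar\phi/u$. Linearizing Eq.~\eqref{eq:scalar}, multiplied by $\sqrt{-g}$, gives $\bar\nabla_\mu(Z^{\mu\nu}\partial_\nu\psi+\mathcal F^\mu)=-\alpha s$, where
\begin{equation}
\begin{gathered}
Z^{\mu\nu}=K_X\big[\bar g^{\mu\nu}+(c^2-1)n^\mu n^\nu\big],\qquad s=\frac{\delta_h(\sqrt{-g}\,\mathcal G)}{\sqrt{-\bar g}},\\
\mathcal F^\mu=J\big[\tfrac12h^\rho{}_\rho\,n^\mu-h^{\mu\nu}n_\nu-\tfrac12(c^2-1)h_{\rho\sigma}n^\rho n^\sigma n^\mu\big].
\end{gathered}
\end{equation}
These expressions are smooth where $u=0$. Introduce $D=\partial_t+\Omega\partial_\varphi$, which is timelike throughout the exterior, and split $\mathcal F=\mathcal F^tD+F^i\partial_i$, with $i$ spatial. The equation becomes
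\begin{equation}
\frac{K_X}{N^2}D^2\psi-\mathrm{div}\big(Z^{ij}\partial_j\psi+F^i\big)=\sigma\equiv\alpha s+D\mathcal F^t,
\label{eq:psi}
\end{equation}
where the divergence is taken with respect to $d\mu$. Its energy is, up to a factor of $16\pi$,
\begin{equation}
E(t)=\frac12\int\Big[\frac{K_X}{N^2}(D\psi)^2+Z^{ij}\partial_i\psi\,\partial_j\psi\Big]d\mu ,
\end{equation}
and we allow any finite initial value $E_0=E(0)$.

We will only need $\psi$ on $[0,t_f]\times\mathcal D$. Signals travel no faster than $\max(1,c_+)$, so we may cut $h$ off outside a larger compact set that does not depend on $K$. Let $\|h\|$ be the supremum of $h$ and its first two derivatives on that set. Because $D$ does not act on the background, $|F|$, $|DF|$ and $|D\mathcal F^t|$ are all at most $CJ\|h\|$. Using $J^2/K_X=uJ$ and Eq.~\eqref{eq:three},
\begin{equation}
\int\frac{\sigma^2+|F|^2+|DF|^2}{K_X}\,d\mu\leq C\zeta\|h\|^2 .
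\label{eq:forcing}
\end{equation}
Now multiply Eq.~\eqref{eq:psi} by $D\psi$ and integrate, using $[\partial_i,D]=\partial_i\Omega\,\partial_\varphi$. There are no boundary terms, as signals reach neither the horizon nor infinity at finite $t$. We obtain
\begin{equation}
\frac{d}{dt}\Big(E+\int F^i\partial_i\psi\,d\mu\Big)=\int\Big[\sigma D\psi+(DF^i)\partial_i\psi-(Z^{ij}\partial_j\psi+F^i)\,\partial_i\Omega\,\partial_\varphi\psi\Big]d\mu .
\end{equation}
No derivative of $K_X$, $c$ or $n$ appears, which is why structure in $K$ on short scales does no harm. The quantity $\sqrt{\bar g_{\varphi\varphi}}\,|\bar\nabla\Omega|$ is bounded, and the eigenvalues of $Z^{ij}/K_X$ are $1$, $1$ and $c^2$. By the Cauchy-Schwarz inequality and Eq.~\eqref{eq:forcing}, the right-hand side is at most $C(E+\zeta\|h\|^2)$, while $|\int F^i\partial_i\psi\,d\mu|\leq E/2+C\zeta\|h\|^2$. Gr\"onwall's inequality gives
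\begin{equation}
E(t)\leq C\big(E_0+\zeta\|h\|^2\big),\qquad0\leq t\leq t_f .
\label{eq:E}
\end{equation}

\emph{The waveform.} Since $f$ is conserved, $\delta G[\gamma_f]=f$ has a smooth advanced solution in harmonic gauge. It depends only on $f$ and the Kerr metric, and it vanishes for $t\geq t_f$. We choose $\mathcal D$ to contain its spatial support for $t\geq0$. Green's identity for $\delta G$ and Eq.~\eqref{eq:hierarchy} give
\begin{equation}
O[H]=O_{\rm in}[H]+\int_0^{t_f}dt\int_{\mathcal D}\gamma_f\cdot\mathcal S\,d\mu .
\end{equation}
The term $O_{\rm in}$ is the boundary integral at $t=0$. It is a theory-independent linear functional of the initial data of $H$, and represents the change in the state left by the merger. The second term is the correction generated during the ringdown. We estimate its three parts.

In $\delta_hT$, the terms coming from $K$ are at most $CuJ\|h\|$. In the Gauss-Bonnet term we move the outer derivative onto $\gamma_f$. The resulting integrand, and the boundary term at $t=0$, are at most $C\alpha u\|h\|$. By Eq.~\eqref{eq:three}, this part contributes at most $C\zeta\|h\|$.

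The same integration by parts bounds the contribution of $\delta_\psi T$ by a constant times the supremum over $t$ of
\begin{equation}
\int_{\mathcal D}(J+\alpha)|\bar\nabla\psi|\,d\mu\leq\Big[2\int_{\mathcal D}\Big(uJ+\frac{\alpha^2}{K_X}\Big)d\mu\Big]^{1/2}\Big[\int_{\mathcal D}K_X|\bar\nabla\psi|^2d\mu\Big]^{1/2}\leq C\sqrt{\zeta E}.
\end{equation}

Finally, $\delta^2G[h,k]$ is linear in $k$, on which only spatial derivatives act. Moving these onto $h$ and $\gamma_f$ and using Eq.~\eqref{eq:k}, this part contributes at most $C\zeta\|h\|$.

Adding the three parts, inserting Eq.~\eqref{eq:E} and restoring $M$, we arrive at our main result. \emph{Suppose that $K$ is stable and that the theory admits a regular static black hole of radius $r_0$. Then, for $M\geq5r_0$ and $|a|<M$, every solution of the perturbative hierarchy satisfies}
\begin{equation}
\big|O[H]-O_{\rm in}[H]\big|\leq C\left[\Big(\frac{r_0}{M}\Big)^4\|h\|+\Big(\frac{r_0}{M}\Big)^2\sqrt{\frac{E_0}{M}}\,\right],
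\label{eq:main}
\end{equation}
\emph{with $k$ in the gauge fixed above. The constant depends only on $a/M$, on $c_\pm$, and on the measurement expressed in units of $M$.}

Here $h$ is any vacuum perturbation of Kerr, so all multipoles and overtones are included, and scalar and tensor frequencies are not required to be distinct. The first term accounts for the deformed background and for the scalar waves driven by $h$. The second is the contamination by scalar waves present at the start. If these carry no more energy than Eq.~\eqref{eq:energy} allows the hair, both terms are of order $(r_0/M)^4$.

\section{Cubic interactions}

We now add $-G_3(X)\Box\phi$ to the Lagrangian and return to exact static solutions. Define $J_3=u^2G_{3X}$ and $W_3=\int_0^uJ_3\,du$, and assume that $J_3$ is nondecreasing for $u\geq0$. This includes the screening sign of the cubic Galileon in Refs.~\cite{Noller,TwoScale}, with a coefficient of any size. We restrict to solutions with $u_1>0$, which was automatic before.

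The reduced Lagrangian \eqref{eq:reduced} gains the term $-(Nr^2)'W_3(u/b)$. In Eqs.~\eqref{eq:R} and \eqref{eq:N}, $W$ is then replaced by $W-W_3'$, the prime still denoting $d/d\varrho$. In Eqs.~\eqref{eq:S} and \eqref{eq:C}, $J$ is replaced by
\begin{equation}
J_{\rm tot}=J+\Big(\frac1\ell+\frac{2y}{r}\Big)J_3 .
\end{equation}
The second horizon condition in Eq.~\eqref{eq:horizon} becomes
\begin{equation}
r_h^4\big[K_X(0)u_1+G_{3X}(0)u_1^2\big]=6\alpha(1+4\alpha u_1)^2,
\label{eq:horizon3}
\end{equation}
whose discriminant reproduces the existence condition of Refs.~\cite{Noller,Thaalba}.

The first inequality in Eq.~\eqref{eq:two} is unchanged. The right-hand side of Eq.~\eqref{eq:int} gains $\frac12\int N'W_3\,d\varrho-\frac12NW_3$. Using $W_3\leq uJ_3\leq u\ell J_{\rm tot}$ and $16\alpha u\ell\leq r^2z^2$, the second inequality is replaced by
\begin{equation}
j\Big(1+\frac{z^2}{4}\Big)\geq y(y+z),\qquad j\equiv\frac{\ell r^2J_{\rm tot}}{8\alpha}=\frac{\kappa}{N'}-1+y^2 .
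\end{equation}
For the light black hole, take the largest interval $(0,\varrho_1)$ on which $u>0$, $N'>0$, $0<y<1/2$ and $j<1/100$. There $z\leq8y<4$, so $j\geq y^2/5$ and $j\geq z^2/36$. Hence $y<0.224$, $z<0.6$ and $0.95\leq\kappa/N'\leq1.01$. Arguing as in Sec.~\ref{sec:static}, we find $\varrho<0.65\,r$ and $r<1.2\,r_0$, and the interval ends with $j=1/100$. Along it,
\begin{equation}
\ell J+2J_3\geq\frac{8\alpha j}{r^2}\geq\frac{2\alpha(\ell+4\alpha u)^2}{9r^4}\geq\frac{16\alpha^2u}{9r^4}(\ell+2\alpha u).
\end{equation}
For every $u\leq u_*\equiv u(\varrho_1)$ we therefore have
\begin{equation}
J\geq\frac{\alpha^2u}{2r_0^4}\qquad\text{or}\qquad J_3\geq\frac{\alpha^3u^2}{2r_0^4}.
\label{eq:either}
\end{equation}
Moreover, $j=1/100$ at the endpoint implies that $J(u_*)\geq\alpha/(100r_0^3)$ or $J_3(u_*)\geq\alpha/(100r_0^2)$.

Now take a heavy black hole with $r_h=1$ and $4\alpha u_1\leq1$. Suppose that $0<J<A\alpha\varrho$ and $J_3<A\alpha\varrho^2$ on $(0,\varrho_2)$, for a large constant $A$ depending only on $\Lambda$. Equation~\eqref{eq:horizon3} ensures this near the horizon. For small $r_0$, monotonicity of $J$ and $J_3$ implies $u<u_*$, and Eq.~\eqref{eq:either} gives $\alpha u=\mathcal O(r_0^2\varrho)$. Consequently $W=\mathcal O(r_0^2\varrho^2)$ and $W_3=\mathcal O(r_0^2\varrho^3)$. The variables $r$, $N$, $P-r^2W_3$ and $Q-NrW_3/2$ obey a nonsingular first order system forced only by $\alpha u$, $W$ and $W_3$. As before, $J_{\rm tot}/(\alpha\varrho)$ and $\ell/\varrho$ stay close to their Schwarzschild values. Since $J\leq J_{\rm tot}$ and $J_3\leq\ell J_{\rm tot}$, the interval extends to $\Lambda$. The relative error in Eq.~\eqref{eq:staticbound} is thus replaced by
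\begin{equation}
\mathcal O\big(r_0^2/r_h^2\big),
\end{equation}
uniformly in $K$ and $G_3$.

Both exponents are attained. The geometric quantity $2r_hy_1$ equals one for Schwarzschild and $1+4\alpha u_1$ in general. For $K=X$ and $G_3=0$, Eq.~\eqref{eq:horizon} gives $4\alpha u_1\simeq24\alpha^2/r_h^4$. For $K=\beta X$ and $G_3=\tau_3X$, the limit $\beta\to0$ of Eq.~\eqref{eq:horizon3} gives
\begin{equation}
2r_hy_1=\Big(1-\frac{L_3^2}{r_h^2}\Big)^{-1},\qquad L_3^4=\frac{96\alpha^3}{\tau_3}.
\end{equation}
After rescaling $\phi$, these two theories contain only the lengths $\sqrt\alpha$ and $L_3$, respectively, so $r_0$ can be taken to be a fixed multiple of that length. For the existence of the light black holes in these examples we rely on the numerical solutions of Refs.~\cite{SZ2,TwoScale}.

\section{Discussion}

We have shown that the suppression of scalar hair in the ringdown of massive black holes does not require the kinetic function to be natural. It follows from stability and from the existence of one light black hole, whose near-horizon region tests the theory at the gradients relevant to heavier ones. This replaces the charge $q$, which says little once the hair is nonlinear, by the purely geometric ratio $(r_0/M)^2$.

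As an illustration, suppose that the theory admits a nonrotating black hole of about $10M_\odot$, so that $r_0\simeq30$~km. A remnant of $10^5M_\odot$ then has $(r_0/M)^4\simeq2\times10^{-15}$. By Eq.~\eqref{eq:energy}, the gradient energy of its hair is at most about $10^{-14}$ of its mass, whatever its spin. The prefactor of the contamination term in Eq.~\eqref{eq:main} is $(r_0/M)^2\simeq4\times10^{-8}$. The conclusion of Refs.~\cite{DAddario,Yulo} about LISA thus extends to arbitrary hierarchies in $K(X)$. Cubic interactions do change the scaling of the static geometry, but only from the first of these numbers to the second.

Our results have several limits. The static bounds are nonperturbative, but Eq.~\eqref{eq:main} concerns the first order in backreaction, and we have not bounded higher orders for rotating black holes. It applies to a finite window at a finite radius, and not to the poles of the Green's function. We have not evaluated its constant, which may grow near extremality or as $c_-\to0$ or $c_+\to\infty$. The initial data, and hence $O_{\rm in}$ and $E_0$, must come from the merger. For cubic interactions we have bounded the static geometry but not the ringdown, and we have not treated large quartic or quintic Horndeski couplings.

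Finally, the light black hole was assumed not to rotate. An analogue of Eq.~\eqref{eq:exact} for spinning solutions would allow the argument to start directly from an observed stellar black hole.

\begin{thebibliography}{99}
\bibitem{Carter} B.~Carter, Phys. Rev. Lett. \textbf{26}, 331 (1971).
\bibitem{Dreyer} O.~Dreyer \emph{et al.}, Class. Quantum Grav. \textbf{21}, 787 (2004).
\bibitem{BCW} E.~Berti, V.~Cardoso, and C.~M.~Will, Phys. Rev. D \textbf{73}, 064030 (2006).
\bibitem{HuiNicolis} L.~Hui and A.~Nicolis, Phys. Rev. Lett. \textbf{110}, 241104 (2013).
\bibitem{SZ1} T.~P.~Sotiriou and S.-Y.~Zhou, Phys. Rev. Lett. \textbf{112}, 251102 (2014).
\bibitem{SZ2} T.~P.~Sotiriou and S.-Y.~Zhou, Phys. Rev. D \textbf{90}, 124063 (2014).
\bibitem{Saravani} M.~Saravani and T.~P.~Sotiriou, Phys. Rev. D \textbf{99}, 124004 (2019).
\bibitem{DAddario} G.~D'Addario, A.~Padilla, P.~M.~Saffin, T.~P.~Sotiriou, and A.~Spiers, arXiv:2311.17666.
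\bibitem{Yulo} M.~Yulo Asuncion, G.~D'Addario, and T.~P.~Sotiriou, arXiv:2607.08619.
\bibitem{Lestingi} J.~Lestingi, G.~D'Addario, and T.~P.~Sotiriou, arXiv:2505.18261.
\bibitem{ChungYunes} A.~K.-W.~Chung and N.~Yunes, Phys. Rev. D \textbf{110}, 064019 (2024).
\bibitem{Hirano} S.~Hirano, M.~Kimura, and M.~Yamaguchi, arXiv:2611.39472.
\bibitem{Noller} J.~Noller, L.~Santoni, E.~Trincherini, and L.~G.~Trombetta, Phys. Rev. D \textbf{101}, 084049 (2020).
\bibitem{TwoScale} F.~Thaalba, L.~Gualtieri, T.~P.~Sotiriou, and E.~Trincherini, arXiv:2512.04083.
\bibitem{Lara} G.~Lara \emph{et al.}, arXiv:2512.23683.
\bibitem{Kanti} P.~Kanti, N.~E.~Mavromatos, J.~Rizos, K.~Tamvakis, and E.~Winstanley, Phys. Rev. D \textbf{54}, 5049 (1996).
\bibitem{Fernandes} P.~G.~S.~Fernandes, D.~J.~Mulryne, and J.~F.~M.~Delgado, Class. Quantum Grav. \textbf{39}, 235015 (2022).
\bibitem{Thaalba} F.~Thaalba, G.~Antoniou, and T.~P.~Sotiriou, Class. Quantum Grav. \textbf{40}, 155002 (2023).
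\bibitem{Xie} Y.~Xie, J.~Zhang, H.~O.~Silva, C.~de~Rham, H.~Witek, and N.~Yunes, Phys. Rev. Lett. \textbf{126}, 241104 (2021).
\bibitem{Nollert} H.-P.~Nollert, Phys. Rev. D \textbf{53}, 4397 (1996).
\bibitem{Jaramillo} J.~L.~Jaramillo, R.~Panosso Macedo, and L.~Al Sheikh, Phys. Rev. X \textbf{11}, 031003 (2021).
\bibitem{AKW} A.~Adam, S.~Kitchen, and T.~Wiseman, arXiv:1105.6347.
\bibitem{McOwen} R.~C.~McOwen, Commun. Pure Appl. Math. \textbf{32}, 783 (1979).
\bibitem{Bartnik} R.~Bartnik, Commun. Pure Appl. Math. \textbf{39}, 661 (1986).
\end{thebibliography}

\end{document}
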